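# A direct proof of the C\*-algebraic Choi–Jamiołkowski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad, Bédos, Eidesen, Larsen and Omland proved that a linear map $F:A\to B$ is a trace channel exactly when $a\otimes b^{\rm op}\mapsto\tau(F(a)b)$ defines a state on $A\otimes_{\max}B^{\rm op}$. If $\tau$ is amenable, the same holds for $A\otimes_{\min}B^{\rm op}$. We give a short, self-contained proof that does not invoke Kirchberg's theorem on amenable traces, a dilation theorem, or the tensor product theorem for completely positive maps. We then deduce the stability and chaining theorems for the associated metrics.

## 1. The theorem

Let $A$ be a unital C\*-algebra. Let $B$ be a C\*-algebra, not necessarily unital, with a faithful trace $\tau$. A trace is a nonzero bounded positive tracial functional. For a linear map $F:A\to B$, define a functional on the algebraic tensor product $A\odot B^{\rm op}$ by
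$$\omega_F(a\otimes b^{\rm op})=\tau(F(a)b).$$
A *trace channel* is a completely positive map $F$ with $\tau(F(1))=1$.

If $B\subset B(H)$ is unital, $\tau$ is *amenable* when $\tau/\tau(1)$ extends to a state $\varphi$ on $B(H)$ satisfying $\varphi(u^*xu)=\varphi(x)$ for all $x\in B(H)$ and all unitaries $u\in B$. Such a state is called a *hypertrace*.

**Theorem 1.** *For a linear map $F:A\to B$, the following are equivalent.*

- **(a)** *$F$ is completely positive.*
- **(b)** *$\omega_F(x^*x)\ge0$ for all $x\in A\odot B^{\rm op}$.*
- **(c)** *$\omega_F$ extends to a positive functional on $A\otimes_{\max}B^{\rm op}$.*

*If $B$ is unital and $\tau$ is amenable, they are also equivalent to:*

- **(d)** *$\omega_F$ extends to a positive functional on $A\otimes_{\min}B^{\rm op}$.*

*These extensions have norm $\tau(F(1))$, and $F\mapsto\omega_F$ is linear and injective. Consequently $\omega_F$ extends to a state if and only if $F$ is a trace channel. The trace channels embed affinely in the state space of $A\otimes_{\max}B^{\rm op}$ and, in the amenable case, in that of $A\otimes_{\min}B^{\rm op}$.*

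This contains the main embedding theorem of [1], Theorem 5.15, together with Theorem 5.12 there. Those statements assume that $\omega_F$ is continuous. Here continuity follows from the algebraic condition (b).

### Previous work

The matrix case is due to Choi [5]. The only proof of the full theorem that I know is the one in [1]. It writes $\omega_F=\omega_{\rm id}\circ(F\otimes{\rm id})$ and uses four inputs.

1. The functional $\omega_{\rm id}$ is continuous for the maximal norm.
2. Tensor products of completely positive maps extend to both completions [4, Theorem 3.5.3]. This rests on Stinespring's theorem and, for the maximal norm, on lifting the commutant to the dilation.
3. Faithfulness and amenability pass to minimal tensor products of traces. These facts, with a flip formula for $\omega_{F\otimes G}$, are used to recover complete positivity.
4. Kirchberg's theorem [10]: $\omega_{\rm id}$ is continuous for the minimal norm when $\tau$ is amenable. Its standard proof ([3], [4, Theorem 6.2.7]) uses density matrices with rational eigenvalues to construct asymptotically multiplicative maps into matrix algebras.

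The fourth input is the case $F={\rm id}$ of (a)⇒(d). It contains the real difficulty, so we prove it rather than quote it.

Shorter arguments are known for parts of the theorem, and we borrow from them. Identity (1) below is the computation behind the duality of Lance and Effros–Lance [11, 8]. It was recently used for von Neumann preduals in [12]. The use of almost central Hilbert–Schmidt operators, and Lemma 2, come from Connes [6]; see also [2]. Our proof of that lemma is Day's convexity argument [7], written as one separation, followed by the eigenvector argument of Powers and Størmer [13].

### What is new

The contribution is a direct proof of the whole theorem from these classical ideas. We work with $\omega_F$ itself and never form $F\otimes{\rm id}$ on a completed tensor product.

For the maximal norm, algebraic positivity gives continuity because unitaries span the algebra. For the minimal norm, we compress a positive tensor to a finite matrix over $A$ before applying $F$. Only the definition of complete positivity is then needed.

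Inputs 2 and 3 disappear, as do the asymptotically multiplicative maps. Inputs 1 and 4 come out as special cases. Beyond elementary C\*-algebra theory and the definitions of the two norms, we use only Hahn–Banach separation and the fact that $B(H)$ is the dual of the trace class $S_1(H)$.

## 2. Proof of Theorem 1

Inner products are linear in the second variable. The map $F\mapsto\omega_F$ is linear. It is injective because $\tau$ is faithful and
$$\omega_F\big(a\otimes (F(a)^*)^{\rm op}\big)=\tau(F(a)F(a)^*).$$
Each of (c) and (d) obviously implies (b).

### (a) ⇔ (b)

For $x=\sum_{i=1}^n a_i\otimes b_i^{\rm op}$ we have $x^*x=\sum_{i,j}a_i^*a_j\otimes(b_jb_i^*)^{\rm op}$. The trace property gives
$$\omega_F(x^*x)=\sum_{i,j}\tau\big(b_i^*F(a_i^*a_j)b_j\big).\tag{1}$$

Let $L^2$ be the completion of $B$ for $\langle b,c\rangle=\tau(b^*c)$. Since $\tau$ is faithful, $B$ acts faithfully on $L^2$ by left multiplication. The right side of (1) is the quadratic form of the matrix $[F(a_i^*a_j)]$ at the vector $(b_1,\dots,b_n)$, and these vectors are dense in $(L^2)^n$.

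Thus (b) says exactly that all matrices $[F(a_i^*a_j)]$ are positive. This is equivalent to (a): the matrices $[a_i^*a_j]$ are positive, and every positive matrix $y^*y\in M_n(A)$ is a sum of such matrices, one for each row of $y$.

### (a) ⇒ (c)

Let $B_1$ be the unitization of $B$, or $B$ itself if $B$ is unital. Since $B$ is an ideal in $B_1$, the same formula defines $\omega_F$ on $\mathcal C=A\odot B_1^{\rm op}$, and (1) still holds. By (a), its right side is $\tau$ of a positive element of $B$. So $\omega_F(x^*y)$ is a semi-inner product on $\mathcal C$.

Left multiplication by a unitary of $\mathcal C$ preserves this semi-inner product, and the unitaries $u\otimes v^{\rm op}$ span $\mathcal C$. The GNS construction therefore gives a \*-representation $\pi$ by bounded operators and a vector $\Omega$ with
$$\omega_F(x)=\langle\Omega,\pi(x)\Omega\rangle,\qquad\|\Omega\|^2=\tau(F(1)).$$

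By the definition of the maximal norm, the restriction of $\pi$ to $A\odot B^{\rm op}$ extends to $A\otimes_{\max}B^{\rm op}$. Hence $\omega_F$ has a positive extension of norm at most $\tau(F(1))$. Equality holds because, for an approximate unit $(e_\lambda)$ of $B$,
$$\omega_F(1\otimes e_\lambda^{\rm op})=\tau(F(1)e_\lambda)\to\tau(F(1)).$$

### (a) ⇒ (d)

Let $\varphi$ be a hypertrace on $B(H)$ extending $\tau/\tau(1)$. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert–Schmidt norm.

**Lemma 2.** *Given unitaries $u_1,\dots,u_m\in B$, an operator $c\in B(H)$ and $\varepsilon>0$, there is a finite-rank $h\ge0$ with*
$$\|h\|_2=1,\qquad|{\rm Tr}(hch)-\varphi(c)|<\varepsilon,\qquad\|u_kh-hu_k\|_2<\varepsilon\quad(1\le k\le m).$$

*Proof.* As $\rho$ runs over the positive finite-rank operators of trace one, the tuples
$$\big({\rm Tr}(\rho c)-\varphi(c),\ u_1\rho u_1^*-\rho,\ \dots,\ u_m\rho u_m^*-\rho\big)$$
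form a convex subset of $\mathbb C\oplus S_1(H)^m$. Suppose its closure misses $0$. Separation then gives $t\in\mathbb C$ and $x_k\in B(H)$ such that
$$y=t\,(c-\varphi(c)1)+\sum_k(u_k^*x_ku_k-x_k)$$
satisfies ${\rm Re}\,{\rm Tr}(\rho y)\ge1$ for every such $\rho$. Taking $\rho$ of rank one shows that ${\rm Re}\,y\ge1$. This contradicts $\varphi(y)=0$.

So we may choose $\rho$ with $|{\rm Tr}(\rho c)-\varphi(c)|<\varepsilon$ and $\|u_k\rho u_k^*-\rho\|_1<\varepsilon^2$ for all $k$. Put $h=\rho^{1/2}$. Only the commutator bound remains.

Fix $k$ and put $g=u_khu_k^*$. Let $(f_j)$ be an orthonormal basis of the range of $g-h$ consisting of eigenvectors. Put $p_j=\langle f_j,gf_j\rangle\ge0$ and $q_j=\langle f_j,hf_j\rangle\ge0$, so that the eigenvalues are $p_j-q_j$. The identity $g^2-h^2=g(g-h)+(g-h)h$ gives $\langle f_j,(g^2-h^2)f_j\rangle=p_j^2-q_j^2$. Hence
$$\|u_kh-hu_k\|_2^2=\sum_j(p_j-q_j)^2\le\sum_j|p_j^2-q_j^2|\le\|g^2-h^2\|_1<\varepsilon^2.\qquad\square$$

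Represent $A$ faithfully and unitally on a Hilbert space $H_A$. Represent $B^{\rm op}$ on the conjugate space $\overline H$ by $b^{\rm op}\bar v=\overline{b^*v}$, so that $\langle\bar v,b^{\rm op}\bar w\rangle=\langle w,bv\rangle$. The minimal norm is the operator norm on $H_A\otimes\overline H$.

Let $z\in A\odot B^{\rm op}$ be positive on this space. We claim that $\omega_F(z)\ge0$. Write $z=\sum_ka_k\otimes u_k^{\rm op}$ with unitaries $u_k\in B$, and put $c=\sum_kF(a_k)u_k$. Then $\omega_F(z)=\tau(1)\varphi(c)$.

Take $h$ from Lemma 2. Let $e_1,\dots,e_n$ be an orthonormal basis of its range with $he_i=s_ie_i$. Compressing $z$ to $H_A\otimes{\rm span}\{\bar e_i\}$ gives the positive matrix
$$[z_{ij}]\in M_n(A),\qquad z_{ij}=\sum_k\langle e_j,u_ke_i\rangle\,a_k.$$
By (a), $[F(z_{ij})]$ is positive on $H^n$. Testing it at $(s_1e_1,\dots,s_ne_n)$ gives
$$0\le\sum_{i,j}s_is_j\langle e_i,F(z_{ij})e_j\rangle=\sum_k{\rm Tr}\big(hF(a_k)hu_k\big).\tag{2}$$

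Replacing each $hu_k$ by $u_kh$ turns the right side of (2) into ${\rm Tr}(hch)$. By Cauchy–Schwarz, this changes it by at most $\varepsilon\sum_k\|F(a_k)\|$. So $\varphi(c)$ lies within $\varepsilon\big(1+\sum_k\|F(a_k)\|\big)$ of $[0,\infty)$. Letting $\varepsilon\to0$ proves the claim.

For $x\in A\odot B^{\rm op}$, apply the claim to $z=\|x\|_{\min}^2\,1-x^*x$. With Cauchy–Schwarz, it gives
$$|\omega_F(x)|^2\le\omega_F(1)\,\omega_F(x^*x)\le\omega_F(1)^2\,\|x\|_{\min}^2.$$
Thus $\omega_F$ extends to $A\otimes_{\min}B^{\rm op}$ with norm $\omega_F(1)=\tau(F(1))$. The extension is positive by (b) and density. This proves Theorem 1. $\blacksquare$

## 3. Stability and chaining

The main theorems of [1] on the metrics induced by this embedding now follow quickly. We do not treat the pullback metrics of [1, Section 4], which are independent of the embedding.

In this section $\otimes$ is either the maximal product throughout, or the minimal product throughout with unital target algebras and amenable traces. The hypotheses in [1] are themselves phrased using slice maps and maps $F\otimes{\rm id}$ on completed tensor products, so we use these standard maps here.

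For a seminorm $L$ with values in $[0,\infty]$ and a functional $f$, put
$$L^*(f)=\sup\{|f(x)|:L(x)\le1\}.$$
The distance between trace channels in [1] is $\Delta_L(F,G)=L^*(\omega_F-\omega_G)$. Clearly $L^*$ is subadditive, and for a linear map $T$,
$$L\circ T\le K\quad\Longrightarrow\quad K^*(f\circ T)\le L^*(f).\tag{3}$$

### Stability

Put $R=M_n\otimes M_n^{\rm op}$ and $X=A\otimes B^{\rm op}$. Identify $(M_n\otimes A)\otimes(M_n\otimes B)^{\rm op}$ with $R\otimes X$. Give $M_n\otimes B$ the trace ${\rm tr}_n\otimes\tau$, where ${\rm tr}_n(1)=1$. By Theorem 1, $\psi(p\otimes q^{\rm op})={\rm tr}_n(pq)$ is a state on $R$.

This normalization is a necessary correction to [1, Theorems 6.4 and 7.2], which use the unnormalized matrix trace. With that trace, $\omega_{{\rm id}_n\otimes F}$ has norm $n$, and the left side of (5) below is multiplied by $n$.

**Corollary 3** ([1, Theorems 6.4 and 7.2]). *Let $L$ and $K$ be seminorms on $X$ and $R\otimes X$ such that*
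$$L\big((\psi\otimes{\rm id})y\big)\le K(y),\qquad K(1\otimes x)\le L(x)\tag{4}$$
*for all $y$ and $x$. Then, for all trace channels $F,G$,*
$$\Delta_K({\rm id}_n\otimes F,{\rm id}_n\otimes G)=\Delta_L(F,G).\tag{5}$$
*Condition (4) holds if $L$ comes from a spectral triple on $X$, and $K$ from the external Kasparov product of an even spectral triple on $R$ with that triple.*

The hypotheses of [1, Theorem 6.4] imply (4); they require its first inequality for every state of $R$. In [1, Theorem 7.2], the triple on $R$ is the product of a triple with itself, so it is even.

*Proof.* On elementary tensors one checks that
$$\omega_{{\rm id}_n\otimes F}=\omega_F\circ(\psi\otimes{\rm id}),\qquad\omega_F=\omega_{{\rm id}_n\otimes F}(1\otimes\,\cdot\,).$$
The first formula also shows that $\omega_{{\rm id}_n\otimes F}$ is continuous. Two applications of (3) give (5).

For the last assertion, the product operator is the closure $D$ of $D_R\otimes1+\gamma\otimes D_X$. The grading $\gamma$ is a self-adjoint unitary that commutes with $R$ and anticommutes with $D_R$. The seminorms are $L(x)=\|[D_X,x]\|$ on a dense \*-subalgebra $\mathcal X$ and $K(y)=\|[D,y]\|$ on $R\odot\mathcal X$. Both are infinite elsewhere.

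For $x\in\mathcal X$ we have $[D,1\otimes x]=\gamma\otimes[D_X,x]$, which gives the second inequality in (4). For $y=\sum_jr_j\otimes x_j\in R\odot\mathcal X$, the standard averaging over the grading (cf. [9]) gives
$$\tfrac12\big((\gamma\otimes1)[D,y]+[D,y](\gamma\otimes1)\big)=\sum_jr_j\otimes[D_X,x_j].$$
The left side has norm at most $K(y)$. The contraction $\psi\otimes{\rm id}$ sends the right side to $[D_X,(\psi\otimes{\rm id})y]$. This gives the first inequality. $\square$

### Chaining

Let $A,B,C$ be unital, and let $\tau_B,\tau_C$ be faithful traces. An *adjoint* of $G:B\to C$ is a linear map $G^\sharp:C\to B$ with $\tau_C(G(b)c)=\tau_B(bG^\sharp(c))$. If $G$ is completely positive, then so is $G^\sharp$, by (1) and Theorem 1, because
$$\sum_{i,j}\tau_B\big(b_i^*G^\sharp(c_i^*c_j)b_j\big)=\sum_{i,j}\tau_C\big(c_jG(b_jb_i^*)c_i^*\big)\ge0.$$
We also write $G^\sharp$ for the induced map $C^{\rm op}\to B^{\rm op}$.

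**Corollary 4** ([1, Theorem 6.11]). *Let $F_i:A\to B$, $G_i:B\to C$ and $G_iF_i$ be trace channels for $i=1,2$, and suppose $G_2$ has an adjoint. Let $L,K,M$ be seminorms on $A\otimes B^{\rm op}$, $B\otimes C^{\rm op}$, $A\otimes C^{\rm op}$ with*
$$K\circ(F_1\otimes{\rm id})\le M,\qquad L\circ({\rm id}\otimes G_2^\sharp)\le M.$$
*Then $\Delta_M(G_1F_1,G_2F_2)\le\Delta_K(G_1,G_2)+\Delta_L(F_1,F_2)$.*

The second seminorm hypothesis is that of [1] with the tensor factors interchanged.

*Proof.* Evaluating on elementary tensors shows that
$$\omega_{G_1F_1}-\omega_{G_2F_2}=(\omega_{G_1}-\omega_{G_2})\circ(F_1\otimes{\rm id})+(\omega_{F_1}-\omega_{F_2})\circ({\rm id}\otimes G_2^\sharp).$$
Apply $M^*$, subadditivity and (3). $\square$

Finally, let $\Gamma$ be a countable amenable group with a 2-cocycle $\sigma$ and a proper length function. Let $B=C_r^*(\Gamma,\sigma)$, with generators $\lambda_s$. Its canonical trace is amenable, since an invariant mean applied to $g\mapsto\langle\delta_g,x\delta_g\rangle$ defines a hypertrace.

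Let $\partial$ be multiplication by the length on $\ell^2(\Gamma)$, and let $B^{\rm op}$ act there by right convolution. The Kasparov product seminorm is
$$L(x)=\max_\pm\|[\partial\otimes1\pm i\,1\otimes\partial,\ x]\|$$
on the span of the elements $\lambda_s\otimes\lambda_t^{\rm op}$, and is infinite elsewhere.

**Corollary 5** ([1, Theorem 7.7]). *Let $T_1,\dots,T_4$ be multipliers of the form $\lambda_s\mapsto p(s)\lambda_s$, with $p$ positive definite and $p(1)=1$. Then*
$$\Delta_L(T_1T_2,T_3T_4)\le\Delta_L(T_1,T_3)+\Delta_L(T_2,T_4).$$

*Proof.* We use the standard description of such a multiplier $T$ as a compression. Choose unit vectors $v_g$ with $\langle v_g,v_{g'}\rangle=p(gg'^{-1})$. The isometry $V\delta_g=\delta_g\otimes v_g$ satisfies
$$V^*(\lambda_s\otimes1)V=p(s)\lambda_s,\qquad V\partial=(\partial\otimes1)V.$$
Each commutator defining $L((T\otimes{\rm id})x)$ is therefore a compression of an amplification of the corresponding commutator for $x$. So $L\circ(T\otimes{\rm id})\le L$. Since multipliers commute,
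$$\omega_{T_1T_2}-\omega_{T_3T_4}=(\omega_{T_1}-\omega_{T_3})\circ(T_2\otimes{\rm id})+(\omega_{T_2}-\omega_{T_4})\circ(T_3\otimes{\rm id}).$$
Apply $L^*$, subadditivity and (3). $\square$
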